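\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\KMS}{\operatorname{KMS}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Classical KMS Functionals on $b$-Poisson Manifolds\\ and Euler's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Drago and Waldmann on the cone of classical KMS functionals of a $b$-Poisson manifold. Contraction with one smooth $2$-form turns the KMS condition into Euler's equation for homogeneous distributions, valid across the critical locus. The proof needs no normal form, no flows and no regularization of divergent integrals. It also shows that one entry of the original classification has to be corrected.
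\end{abstract}

\tableofcontents

\section{Introduction}

The classical KMS condition singles out the equilibrium states of a mechanical system \cite{GV75}. On a Poisson manifold $(M,\Pi)$ with a vector field $X$ and an inverse temperature $\beta>0$, it asks of a positive functional $\varphi$ that
\begin{equation}\label{eq:KMS}
\varphi(\{f,g\})=\beta\varphi(gX(f))\qquad\forall f,g\in\Cc(M)\,.
\end{equation}
Weinstein \cite{We97} related the solutions with a smooth positive density to the modular class, and Bordemann, R\"omer and Waldmann \cite{BRW98} found all solutions on symplectic manifolds.

Drago and Waldmann \cite{DW21} treated $b$-Poisson manifolds, which are symplectic away from a hypersurface $Z=\{\zeta=0\}$. There the dynamics is generated by a form $-a\,\dd\zeta/\zeta+\vartheta$, with $a\in\mathbb{R}$ and $\vartheta$ smooth and closed. Their main result \cite[Thm.~37]{DW21} computes the cone of solutions for $a\neq0$ and reduces it to $Z$ for $a=0$. It also identifies the regular solutions and the Poisson traces preserved by the modular vector field.

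Their proof is the only one we know of. Besides the symplectic classification and the $b$-Darboux theorem, it uses four separate arguments. A growth estimate extends solutions across $Z$ for $a>0$ \cite[Thm.~32]{DW21}. Taylor subtractions and dyadic cut-offs exclude such extensions for $a\le0$ \cite[Lem.~31]{DW21}. A flow box for the foliation of $Z$ excludes solutions supported on $Z$ for $a\ne0$ \cite[Lem.~18, 26]{DW21}. Finally, the invariant trace is found by passing to the symplectic manifold $Z\times\mathbb{T}$ \cite[Thm.~19]{DW21}.

We prove all three parts of the result, as Theorem~\ref{thm:main}, without these tools. Our starting point is that the symplectic form becomes smooth on $M$ once multiplied by $\zeta$. Contracting the KMS condition with this smooth form shows that the distributional density $u$ of $\varphi$ satisfies
\[
\dd(\zeta u)+\beta\,\zeta u\,\vartheta=a\beta\,u\,\dd\zeta
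\qquad\text{on all of }M\,.
\]
For $a\neq0$ this recovers $u$ from $\zeta u$, a measure with no mass on $Z$. Only the densities on the two sides of $Z$ remain, and these exist globally precisely when $|\zeta|^{a\beta-1}$ is locally integrable. The same smooth form gives the uniqueness of the invariant trace.

One entry in the table of \cite[Thm.~37]{DW21} is false as stated. For $a>0$ it gives the cone $\{0\}$ whenever $\vartheta$ is not exact on $M\setminus Z$. If $\vartheta$ is exact on just one side of $Z$, the cone is in fact a half-line. Theorem~\ref{thm:main} makes this correction and contains all the other assertions under the same hypotheses.

From \cite{DW21} we keep the separation of $M\setminus Z$ from $Z$, the explicit densities, and the invariance under Hamiltonian perturbations. Reading \eqref{eq:KMS} as a differential equation for a density is a known idea, see \cite{We97,AS21}, and closely related operators occur in \cite{PS17}. The geometric facts in Lemma~\ref{lem:geometry} are familiar from \cite{GMP14}, and Euler's equation for distributions is classical \cite[Sect.~3.2]{Ho90}. We prove what we need of all these.

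Section~\ref{sec:general} derives the differential equation on an arbitrary oriented Poisson manifold. Section~\ref{sec:b} solves it in the $b$-Poisson case, and Section~\ref{sec:example} exhibits the missing half-line on a torus.

\section{Classical KMS Functionals and Their Densities}
\label{sec:general}

We follow the conventions of \cite{DW21}: $\gamma^\sharp(f):=\Pi(\dd f,\gamma)$ for a $1$-form $\gamma$, and $X_g:=(\dd g)^\sharp=\{\cdot,g\}$. Fix a volume form $\mu$ and orient $M$ by it. The \textbf{modular vector field} $Y$ is given by $Y(f):=\Div_\mu X_f$.

A positive linear functional on $\Cc(M)$ is the same thing as a locally finite positive Borel measure. We write it as $\varphi=u\mu$, where $u\geq0$ is a generalized function. All derivatives of $u$ are taken in the sense of distributions. Recall that a generalized function with vanishing differential is locally constant.

\begin{definition}
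The convex cone of positive functionals satisfying \eqref{eq:KMS} is denoted by $\KMS(X,\beta)$. For $X=0$ it is written $\KMS(M,\Pi)$ and its elements are the \textbf{Poisson traces}. A functional $\varphi=u\mu$ is \textbf{regular} if $u$ is smooth and strictly positive. It is \textbf{invariant} under a vector field $V$ if $\varphi\circ V=0$.
\end{definition}

\begin{lemma}\label{lem:pde}
The functional $u\mu$ satisfies \eqref{eq:KMS} if and only if
\begin{equation}\label{eq:pde}
(\dd u)^\sharp=u\,(Y-\beta X)\,.
\end{equation}
For real $h\in C^\infty(M)$, multiplication by $e^{\beta h}$ is an isomorphism $\KMS(X+X_h,\beta)\to\KMS(X,\beta)$.
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\int_M\{f,g\}\,u\mu=-\int_M X_f(g)\,u\mu=\int_M g\,\big(X_f(u)+uY(f)\big)\mu\,,
\]
and $X_f(u)=-(\dd u)^\sharp(f)$. Since $f$ and $g$ are arbitrary, \eqref{eq:KMS} is equivalent to \eqref{eq:pde}. The second claim follows from \eqref{eq:pde} by the Leibniz rule.
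\end{proof}

For a Poisson vector field $X$, the cone therefore depends, up to isomorphism, only on the Poisson cohomology class of $X$. It is called $\KMS([X],\beta)$ in \cite{DW21}.

\section{The KMS Cone of a $b$-Poisson Manifold}
\label{sec:b}

\subsection{$b$-Poisson Manifolds}

From now on $(M,\Pi)$ is \textbf{$b$-Poisson}: its dimension is $2n$, and $\Pi^{\wedge n}$ vanishes transversally along a non-empty hypersurface $Z$. As in \cite{DW21}, we assume that $M$ is orientable and that $M$ and $Z$ are connected. Let $\zeta$ be a defining function, so that $Z=\{\zeta=0\}$ and $\dd\zeta$ has no zero on $Z$. We take for $\mu$ the unique volume form with $\iota_{\Pi^{\wedge n}}\mu=\zeta$, and we put $M_Z:=M\setminus Z$ and $M_Z^\pm:=\{\pm\zeta>0\}$.

By a \textbf{box} we mean a chart $U\simeq(-\ell,\ell)^{2n}$ whose first coordinate is $\zeta$. Boxes cover $Z$, and their halves $U^\pm:=U\cap M_Z^\pm$ are connected. The sets $M_Z^\pm$ are connected too. Indeed, for a component $N$ of $M_Z^\pm$, the closed set $\overline N\cap Z$ is non-empty because $M$ is connected, and boxes show that it is open in $Z$. Hence it equals $Z$, and $N$ contains $U^\pm$ for every box $U$.

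Let $\omega$ be the symplectic form of $M_Z$, with $\iota_{\gamma^\sharp}\omega=\gamma$, and consider the smooth $2$-form
\[
\Omega:=n\,\iota_{\Pi^{\wedge(n-1)}}\mu
\]
on $M$. Evaluating in a symplectic basis at a point of $M_Z$ gives
\begin{equation}\label{eq:linear}
\Omega=\zeta\omega\,,\qquad (n!)^2\mu=\zeta\,\omega^{\wedge n}\,.
\end{equation}

\begin{lemma}\label{lem:geometry}
For every $1$-form $\gamma$, the following identities hold on all of $M$:
\begin{equation}\label{eq:identities}
X_\zeta=-\zeta Y\,,\qquad
\iota_{\gamma^\sharp}\Omega=\zeta\gamma\,,\qquad
\iota_Y\Omega=-\dd\zeta\,,\qquad
Y(\zeta)=\Div_\mu Y=0\,.
\end{equation}
The Hamiltonian vector fields and $Y$ are tangent to $Z$, and together they span $TZ$.
\end{lemma}

\begin{proof}
By continuity it suffices to check \eqref{eq:identities} on $M_Z$. There $X_f$ preserves $\omega^{\wedge n}$, hence $\mu/\zeta$. This says that $Y(f)=X_f(\zeta)/\zeta$, that is, $Y=-X_{\log|\zeta|}$. Together with $\Omega=\zeta\omega$ we obtain the first three identities and $Y(\zeta)=0$. Then $\Div_\mu Y=-Y(\log|\zeta|)=0$.

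Tangency follows from $X_f(\zeta)=\zeta Y(f)$ and $Y(\zeta)=0$. At $x\in Z$ the coordinate derivatives $n\,\Pi^{\wedge(n-1)}\wedge\partial_i\Pi$ of $\Pi^{\wedge n}$ do not all vanish. So $\Pi_x^{\wedge(n-1)}\neq0$, and the Hamiltonian vector fields span a subspace of dimension $2n-2$ in $T_xZ$. By \eqref{eq:identities} this subspace lies in the kernel of $\Omega_x$, whereas $Y_x$ does not.
\end{proof}

In particular $\{f|_Z,g|_Z\}_Z:=\{f,g\}|_Z$ defines a Poisson structure $\Pi_Z$ on $Z$.

\begin{remark}\label{rmk:tau}
The measure $\tau:=\delta(\zeta)\mu$ is a smooth, strictly positive density on $Z$. To compare it with the density named in \cite{DW21}, write $\omega=\alpha\wedge\dd\zeta/\zeta+\sigma$ with smooth forms $\alpha,\sigma$, as in \cite{GMP14}, and let $\alpha_Z,\sigma_Z$ be their pull-backs to $Z$. By \eqref{eq:linear},
\[
(n!)^2\mu=n\,\alpha\wedge\dd\zeta\wedge\sigma^{\wedge(n-1)}+\zeta\,\sigma^{\wedge n}\,.
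\]
Thus $\tau$ is a positive constant multiple of $|\alpha_Z\wedge\sigma_Z^{\wedge(n-1)}|$.
\end{remark}

\subsection{Euler's Equation}

Fix $\beta>0$, $a\in\mathbb{R}$ and a closed real $1$-form $\vartheta$ on $M$, and set
\[
\Theta:=-a\frac{\dd\zeta}{\zeta}+\vartheta\,,\qquad s:=a\beta\,.
\]
By \eqref{eq:identities}, $\Theta^\sharp=aY+\vartheta^\sharp$. Every Poisson vector field is of this form \cite{GMP14,MO14}, although we shall not need this fact. For $X=\Theta^\sharp$, Equation~\eqref{eq:pde} reads
\begin{equation}\label{eq:K}
(\dd u+\beta u\vartheta)^\sharp=(1-s)\,uY\,.
\end{equation}

\begin{lemma}\label{lem:euler}
Every generalized function $u$ solving \eqref{eq:K} satisfies
\begin{equation}\label{eq:E}
\dd(\zeta u)+\beta\,\zeta u\,\vartheta=s\,u\,\dd\zeta\,.
\end{equation}
In the other direction, let $v$ be a distribution on $\mathbb{R}$ solving Euler's equation $(zv)'=sv$. On a box where $\vartheta=\dd h$, the generalized function $u=e^{-\beta h}v(\zeta)$ solves \eqref{eq:K}.
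\end{lemma}

\begin{proof}
Insert both sides of \eqref{eq:K} into $\Omega$. By \eqref{eq:identities} the result is $\zeta(\dd u+\beta u\vartheta)=(s-1)u\,\dd\zeta$, which is \eqref{eq:E}. For the second claim, $zv'=(s-1)v$ gives
\[
(\dd u+\beta u\vartheta)^\sharp=e^{-\beta h}v'(\zeta)X_\zeta=-e^{-\beta h}\zeta v'(\zeta)\,Y=(1-s)\,uY\,.\qedhere
\]
\end{proof}

For $s=0$ we may take $v=\delta$. For $s>0$ we may take $v_\pm(z):=1_{\{\pm z>0\}}|z|^{s-1}$, since $zv_\pm$ is then locally absolutely continuous with derivative $sv_\pm$.

\subsection{The Classification}

Let $E\subseteq\{+,-\}$ be the set of signs $\epsilon$ for which $\vartheta$ is exact on $M_Z^\epsilon$. For $\epsilon\in E$ choose a primitive $H_\epsilon$ there, and define
\[
u_\epsilon:=e^{-\beta H_\epsilon}|\zeta|^{s-1}\ \text{ on }M_Z^\epsilon\,,\qquad u_\epsilon:=0\ \text{ elsewhere}\,.
\]

\begin{theorem}\label{thm:main}
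Let $(M,\Pi)$ be a connected orientable $b$-Poisson manifold with connected critical locus $Z$, and let $\Theta$ and $\beta$ be as above.
\begin{enumerate}
\item\label{item:cone} Up to isomorphism, $\KMS(\Theta^\sharp,\beta)$ is given by the table
\begin{center}
\begin{tabular}{l|c|c|c}
$\vartheta$ is exact on & $a>0$ & $a=0$ & $a<0$\\\hline
both of $M_Z^\pm$ & $[0,+\infty)^2$ & $\KMS(Z,\Pi_Z)$ & $\{0\}$\\
exactly one of $M_Z^\pm$ & $[0,+\infty)$ & $\KMS(Z,\Pi_Z)$ & $\{0\}$\\
neither of $M_Z^\pm$ & $\{0\}$ & $\KMS(\vartheta^\sharp|_Z,\beta)$ & $\{0\}$
\end{tabular}
\end{center}
For $a>0$ its elements are the measures $\sum_{\epsilon\in E}c_\epsilon u_\epsilon\mu$ with $c_\epsilon\geq0$. For $a=0$, in all three rows, they are the elements of $\KMS(\vartheta^\sharp|_Z,\beta)$, viewed as measures on $M$.
\item\label{item:regular} The cone contains a regular functional if and only if $a\beta=1$ and $\vartheta=\dd H$ for some $H\in C^\infty(M)$. The regular functionals are then the positive multiples of $e^{-\beta H}\mu$, which corresponds to $\mu$ under the isomorphism of Lemma~\ref{lem:pde}.
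\item\label{item:trace} Every Poisson trace has its support in $Z$. The traces invariant under one, equivalently every, representative of the modular class $[Y]$ are the non-negative multiples of the density $|\alpha_Z\wedge\sigma_Z^{\wedge(n-1)}|$ on $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{\ref{item:cone}.} On $M_Z$ the map $\sharp$ is invertible and $Y=-(\dd\zeta/\zeta)^\sharp$. There \eqref{eq:K} is therefore equivalent to
\begin{equation}\label{eq:F}
\dd F+\beta F\vartheta=0\,,\qquad F:=|\zeta|^{1-s}u\,.
\end{equation}
So each $u_\epsilon$ solves \eqref{eq:K} on $M_Z$. On a box $U$ write $\vartheta=\dd h$. Then $H_\epsilon-h$ is constant on $U^\epsilon$, so $u_\epsilon|_U$ is a positive multiple of $e^{-\beta h}1_{U^\epsilon}|\zeta|^{s-1}$. For $s\leq0$ this is not locally integrable. For $s>0$ it is, and by Lemma~\ref{lem:euler} the function $u_\epsilon$ then solves \eqref{eq:K} on all of $M$.

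Now let $u\mu\in\KMS(\Theta^\sharp,\beta)$. By \eqref{eq:F}, $e^{\beta h}F$ is locally constant for every local primitive $h$ of $\vartheta$. Hence $F$ is smooth, and its zero set is open and closed in $M_Z$. On $M_Z^\epsilon$ we thus have either $F=0$ or $F>0$. In the second case $\beta\vartheta=-\dd\log F$, so that $\epsilon\in E$ and $F$ is a multiple of $e^{-\beta H_\epsilon}$. Consequently
\[
u=\sum_{\epsilon\in E}c_\epsilon u_\epsilon+r\,,\qquad c_\epsilon\geq0\,,
\]
where $r\mu$ is the restriction of the measure $u\mu$ to the set $Z$. If $s\leq0$, local finiteness forces all $c_\epsilon$ to vanish. If $s>0$, the $u_\epsilon$ solve \eqref{eq:K}. In both cases $r$ solves \eqref{eq:K}. Since $\zeta r=0$, Equation~\eqref{eq:E} becomes
\[
s\,r\,\dd\zeta=0\,.
\]
As $\dd\zeta$ has no zero on $Z$, we get $r=0$ whenever $s\neq0$. This proves the columns $a>0$ and $a<0$.

For $a=0$ we have shown that $u\mu$ is a measure on $Z$. For such a measure, \eqref{eq:KMS} is exactly the KMS condition on $(Z,\Pi_Z)$ for $\vartheta^\sharp|_Z$, because $\vartheta^\sharp$ is tangent to $Z$ and the restriction $\Cc(M)\to\Cc(Z)$ is onto. If there is some $\epsilon\in E$, then $H_\epsilon$ has a smooth boundary value on $Z$, equal in each box to $h|_Z$ plus a constant. This function is a Hamiltonian for $\vartheta^\sharp|_Z$. Lemma~\ref{lem:pde}, applied to the orientable manifold $Z$, then identifies the cone with $\KMS(Z,\Pi_Z)$.

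\medskip\noindent
\textbf{\ref{item:regular}.} Let $u>0$ be a smooth solution of \eqref{eq:K}. At a point of $Z$, Equation~\eqref{eq:E} reads $u\,\dd\zeta=s\,u\,\dd\zeta$, so $s=1$. For $s=1$ and smooth $u>0$, Equation~\eqref{eq:K} is equivalent to $\beta\vartheta=-\dd\log u$, since $\sharp$ is invertible on a dense set. This proves both directions and gives the form of $u$.

\medskip\noindent
\textbf{\ref{item:trace}.} The support statement is item~\ref{item:cone} with $\Theta=0$. A trace is invariant under every Hamiltonian vector field, as one sees by cutting off the Hamiltonian. Hence the representative of $[Y]$ is irrelevant. The measure $\tau=\delta(\zeta)\mu$ is a trace by Lemma~\ref{lem:euler}, and it is $Y$-invariant because $Y(\zeta)=\Div_\mu Y=0$.

Any $Y$-invariant trace is a measure on $Z$, so it equals $w\tau$ for a generalized function $w\geq0$ on $Z$. Let $V$ be $Y$ or a Hamiltonian vector field. Both $\tau$ and $w\tau$ are invariant under $V|_Z$, so integration by parts gives $V|_Z(w)=0$. These vector fields span $TZ$ by Lemma~\ref{lem:geometry}. Hence $\dd w=0$, and $w$ is constant. Remark~\ref{rmk:tau} identifies $\tau$ with the stated density.
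\end{proof}

\begin{remark}
The proof of item~\ref{item:cone} also covers a critical locus with several components $Z_k$, the situation of \cite[Rem.~33]{DW21}. Let $\Theta$ be a closed $1$-form on $M_Z$ such that $\Theta+a_k\,\dd\zeta/\zeta$ extends smoothly across $Z_k$, where $a_k\in\mathbb{R}$. A component $N$ of $M_Z$ carries a non-zero solution exactly when $\Theta|_N=\dd G$ for some $G$, and the solutions are then the multiples of $e^{-\beta G}/|\zeta|$. The other steps take place near a single $Z_k$, with $s=a_k\beta$. They give
\[
\KMS(\Theta^\sharp,\beta)\simeq[0,+\infty)^{\mathcal N}\times\prod_{k\,:\,a_k=0}\KMS(\Theta^\sharp|_{Z_k},\beta)\,,
\]
where $\mathcal N$ is the set of components $N$ such that $\Theta|_N$ is exact and $a_k>0$ for all $Z_k\subseteq\overline N$.
\end{remark}

\section{An Example on the Torus $\mathbb{T}^2$}
\label{sec:example}

We show that the middle row of the table occurs. Take
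\[
M=\mathbb{T}^2\,,\qquad
\zeta=\cos\theta_1+\cos\theta_2-1\,,\qquad
\Pi=\zeta\,\partial_{\theta_1}\wedge\partial_{\theta_2}\,,\qquad
\vartheta=\dd\theta_1\,,
\]
so that $\mu=\dd\theta_1\wedge\dd\theta_2$. Zero is a regular value of $\zeta$. The set $D:=\{\zeta\geq0\}$ lies in the square $[-\pi/2,\pi/2]^2$, on which $\zeta$ is concave. So $D$ is a disc and $Z=\partial D$ is connected. The form $\vartheta$ is exact on $D$. It is not exact on $M_Z^-$, which contains the circle $\{\theta_2=\pi\}$.

Since $[\vartheta|_{M_Z}]\neq0$, the table in \cite[Thm.~37]{DW21} gives the cone $\{0\}$ for $a>0$. Theorem~\ref{thm:main} gives instead the half-line spanned by
\[
\varphi(f)=\int_D f\,e^{-\beta\theta_1}\zeta^{a\beta-1}\,\mu\,.
\]
For $a=\beta=1$ this can be confirmed independently of the theorem. In that case
\[
X=Y+\vartheta^\sharp=\sin\theta_2\,\partial_{\theta_1}-(\sin\theta_1+\zeta)\,\partial_{\theta_2}\,,
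\]
and on $D$ we have
\[
\big(gX(f)-\{f,g\}\big)\,e^{-\theta_1}\mu=\dd\big(e^{-\theta_1}\zeta\,g\,\dd f\big)\,.
\]
As $\zeta$ vanishes on $\partial D$, Stokes' theorem yields \eqref{eq:KMS}. The discrepancy arises in \cite[Lem.~27]{DW21}, where the result for connected symplectic manifolds is applied to the disconnected manifold $M_Z$.

\begin{thebibliography}{9}

\bibitem{AS21}
Z.~Ammari, V.~Sohinger,
\emph{Gibbs measures as unique KMS equilibrium states of nonlinear Hamiltonian PDEs},
arXiv:2102.12202.

\bibitem{BRW98}
M.~Bordemann, H.~R\"omer, S.~Waldmann,
\emph{A remark on formal KMS states in deformation quantization},
Lett. Math. Phys. \textbf{45} (1998), 49--61.

\bibitem{DW21}
N.~Drago, S.~Waldmann,
\emph{Classical KMS functionals and phase transitions in Poisson geometry},
arXiv:2107.04399. Statements and numbering refer to the version dated July 2021.

\bibitem{GV75}
G.~Gallavotti, E.~Verboven,
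\emph{On the classical KMS boundary condition},
Nuovo Cimento B \textbf{28} (1975), 274--286.

\bibitem{GMP14}
V.~Guillemin, E.~Miranda, A.~R.~Pires,
\emph{Symplectic and Poisson geometry on $b$-manifolds},
Adv. Math. \textbf{264} (2014), 864--896.

\bibitem{Ho90}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I},
2nd ed., Springer, 1990.

\bibitem{MO14}
I.~M\u{a}rcu\c{t}, B.~Osorno Torres,
\emph{Deformations of log-symplectic structures},
J. Lond. Math. Soc. \textbf{90} (2014), 197--212.

\bibitem{PS17}
B.~Pym, T.~Schedler,
\emph{Holonomic Poisson manifolds and deformations of elliptic algebras},
arXiv:1707.06035.

\bibitem{We97}
A.~Weinstein,
\emph{The modular automorphism group of a Poisson manifold},
J. Geom. Phys. \textbf{23} (1997), 379--394.

\end{thebibliography}

\end{document}
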